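\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\Dw}{\mathcal D_{\omega}}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Lm}{\mathrm L}
\newcommand{\Rm}{\mathrm R}
\newcommand{\lra}{\longrightarrow}

\title[Free braid group actions on t-structures]
{Free braid group actions on t-structures of local Calabi-Yau varieties}
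\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a Fano variety of dimension $n-1\geq 2$. When the Grothendieck group
of $Z$ has rank $n$, Bridgeland showed that a quotient of the annular braid
group acts by tilting on a set of t-structures on the canonical bundle of $Z$,
and that the action is free for $Z=\PP^2$. We prove that it is always free.
The theorem holds more generally whenever $Z$ has a full exceptional collection
of sheaves with $n$ blocks, and so applies to all Grassmannians and quadrics,
to most del Pezzo surfaces, and to products of these. The main step is to
deduce from the Koszul property that the associated twist functors generate a
free group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ is a smooth complex projective Fano variety of dimension
$n-1\geq 2$, and $\D=\D^b(\Coh Z)$. We write $\omega_Z$ both for the canonical
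bundle and for its total space, and $\Dw\subset\D^b(\Coh\omega_Z)$ for the
subcategory of objects supported on the zero section. In \cite{Br} Bridgeland
studied t-structures on $\Dw$ under the assumption
\[\tag{$\dagger$}\dim K(Z)\otimes\C=n.\]
A full exceptional collection of sheaves on such a variety gives a finite
length heart in $\Dw$ with $n$ cyclically ordered simple objects, and the
images of these hearts under autoequivalences are called quivery. His main
theorem \cite[Theorem 4.11]{Br} says that a group
$B_n=\tilde A_{n-1}\rtimes\Z_n$ acts on the set of ordered quivery
subcategories, the generators $\tau_i$ of the affine braid group
$\tilde A_{n-1}$ acting by tilts at simple objects.

Thus tilts satisfy the affine braid relations. To know the graph which they
form one must also know whether they satisfy any others. Bridgeland showed that
they do not when $Z=\PP^2$ \cite[Theorem 5.6]{Br}, using the Markov equation
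and a free subgroup of $\operatorname{PSL}(2,\Z)$. The purpose of this paper is
to show that there are no further relations for any $Z$, and to do so under a
hypothesis considerably weaker than $(\dagger)$.

\subsection{}
A block is a set of mutually orthogonal exceptional objects. Our hypothesis is
\[\tag{$\ddagger$}
\text{$Z$ has a full exceptional collection of sheaves consisting of $n$ blocks.}\]
The situation of \cite{Br} is the one in which each block has one member. It
covers projective spaces, odd-dimensional quadrics and the threefolds $V_5$ and
$V_{22}$. Condition $(\ddagger)$ holds also for even-dimensional quadrics, for
all Grassmannians, and for all del Pezzo surfaces except the blow-ups of
$\PP^2$ in one or two points, and it is preserved by products. In this
generality the simple objects of a quivery subcategory fall into $n$ cyclically
ordered blocks, and one tilts at a whole block at a time.

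\medskip
\noindent{\bf Theorem \ref{main}.} {\it Suppose $Z$ satisfies $(\ddagger)$. Then
$B_n$ acts freely on the set of ordered quivery subcategories of $\Dw$, the
generator $\tau_i$ acting by tilting at the $i$th block of simple objects. The
action remains free modulo shifts.}
\medskip

Consequently every connected component of the tilting graph is the Cayley graph
of $\tilde A_{n-1}$. It also follows that the Artin braid group acts freely, by
mutations, on the collections appearing in $(\ddagger)$.

We make no claim about transitivity under $(\dagger)$. By Proposition
\ref{orbits}, transitivity up to shift would imply that all full exceptional
collections of sheaves on $Z$ are related by mutations. Under $(\ddagger)$ it
is false: there are infinitely many orbits for $\PP^1\times\PP^1$ (Example
\ref{quadric}).

\subsection{}
The simple objects of a quivery subcategory are spherical, so each block $S_i$
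has a twist functor $\Phi_{S_i}$. Theorem \ref{main} is deduced from

\medskip
\noindent{\bf Theorem \ref{free}.} {\it If $S_0,\dots,S_{n-1}$ are the blocks of
simple objects of a quivery subcategory of $\Dw$, then
$\Phi_{S_0},\dots,\Phi_{S_{n-1}}$ freely generate a free group.}
\medskip

The proof uses only the Yoneda algebra $\Lambda$ of the simple objects. A word
in the twists is represented by a cube of tensor powers of $\Lambda$, in which
positive letters contribute multiplication maps and negative letters contribute
their transposes. At the longest tensor power we construct a cycle, and a
functional which kills boundaries, whose pairing is nonzero. They are built in
turns along the word, and the Koszul property of $\Lambda$ guarantees that each
step is possible.

\subsection{}
For $\PP^2$, Bridgeland's results were taken further by Bayer and Macr\`\i\
\cite{BM}, who found the autoequivalences preserving a component of the space
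of stability conditions. The closest work in higher dimension is that of
Nordskova and Van den Bergh \cite{NV}. For threefolds satisfying $(\dagger)$
they prove that the Artin braid group acts freely and transitively on full
exceptional collections up to shifts, by showing that the twists on an
anticanonical K3 surface generate a free group. This rests on the theory of
stability conditions on K3 surfaces. Our passage from Theorem \ref{free} to
Theorem \ref{main} uses the Hurwitz action, as they do. Freeness criteria for
two twists are due to Keating \cite{Kea} and Volkov \cite{Vo}. Kim \cite{Ki}
treats several twists under a vanishing condition on compositions of morphisms,
which does not hold here.

Block collections and their mutations were studied by Karpov and Nogin
\cite{KN}, and were related to tilting by Bridgeland and Stern \cite{BS}.
Section 3, which constructs the action, adapts arguments from
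\cite{BP,Br,BS}; the new results are in Sections 4 and 5. The spaces of tensors
used in Section 4 are versions of the ribbon Schur functors of VandeBogert
\cite{Va}, and the idea of attaching such spaces to words was suggested by
work of Raedschelders and Van den Bergh \cite{RV}.

\section{Preliminaries: Braid groups and twist functors}

\subsection{Braid groups}
We keep the notation of \cite{Br}. The Artin braid group $A_n$ has generators
$\sigma_1,\dots,\sigma_{n-1}$. We use the elements
\[\gamma=(\sigma_1\cdots\sigma_{n-1})^n,\qquad
\delta=(\sigma_1\cdots\sigma_{n-1})\cdots(\sigma_1\sigma_2)\sigma_1.\]
The first is central and the second satisfies $\delta\sigma_i=\sigma_{n-i}\delta$.
For any group $\Gamma$, the Hurwitz action of $A_n$ on $\Gamma^n$ is given by
\[\sigma_i(x_0,\dots,x_{n-1})
=(x_0,\dots,x_{i-2},\,x_i,\,x_ix_{i-1}x_i^{-1},\,x_{i+1},\dots,x_{n-1}).\]
It preserves the product $x_{n-1}\cdots x_0$ and takes free bases to free bases.

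\begin{thm}[Artin, see {\cite[Section 1.4]{Bi}}]\label{artin}
If $\Gamma$ is freely generated by $x_0,\dots,x_{n-1}$, then the stabilizer of
$(x_0,\dots,x_{n-1})$ in $A_n$ is trivial.\qed
\end{thm}

The group $B_n$ has generators $r$ and $\tau_i$ for $i\in\Z_n$, with relations
\[r^n=1,\quad r\tau_ir^{-1}=\tau_{i+1},\quad
\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\quad
\tau_i\tau_j=\tau_j\tau_i\ \ (j-i\neq\pm1).\]
It is the semidirect product of the subgroup $\tilde A_{n-1}$ generated by the
$\tau_i$ with $\langle r\rangle=\Z_n$. Let $\iota\colon A_n\to B_n$ be the
homomorphism taking $\sigma_i$ to $\tau_i$. By \cite[Proposition 2.2]{Br}, the
elements
\[\alpha_i=r^i(\tau_1\cdots\tau_{n-1})r^{-(i+1)},\qquad 0\leq i\leq n-1,\]
freely generate a normal subgroup $\Pi\subset B_n$, and $\iota$ induces an
isomorphism
\begin{equation}\label{quot}
A_n/\langle\gamma\rangle\cong B_n/\Pi.
\end{equation}

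\subsection{Twist functors}
The category $\Dw$ has Serre functor $[n]$. An object is \emph{spherical} if
its graded endomorphism space is $\C\oplus\C[-n]$. A \emph{spherical block} $S$
is a finite nonempty set of spherical objects, taken up to isomorphism, with
$\Hom^\bullet(X,X')=0$ for distinct members $X,X'$. We do not distinguish a
block from the direct sum of its members. The twist functors \cite{ST} of the
members commute, and their composite $\Phi_S$ has triangles
\begin{gather*}
\bigoplus_{X\in S}\Hom^\bullet(X,Y)\otimes X\lra Y\lra\Phi_S(Y),\\
\Phi_S^{-1}(Y)\lra Y\lra\bigoplus_{X\in S}\Hom^\bullet(Y,X)^*\otimes X,
\end{gather*}
formed from the evaluation and coevaluation maps.

From now on we identify two autoequivalences if they induce the same
permutation of the isomorphism classes of objects. This only makes Theorem
\ref{free} stronger. For any exact autoequivalence $\Psi$ the triangles give
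\begin{equation}\label{twist}
\Psi\Phi_S\Psi^{-1}=\Phi_{\Psi(S)},\qquad \Phi_{S[1]}=\Phi_S,\qquad
\Phi_S(S)=S[1-n].
\end{equation}

A \emph{spherical collection} is a sequence $\bS=(S_0,\dots,S_{n-1})$ of
spherical blocks. Put
\[\Phi(\bS)=(\Phi_{S_0},\dots,\Phi_{S_{n-1}}),\qquad
c(\bS)=\Phi_{S_{n-1}}\cdots\Phi_{S_0}.\]
The following is the block form of \cite[Lemmas 4.7 and 4.8]{Br}.

\begin{lemma}\label{action}
The formulae $r\bS=(S_{n-1},S_0,\dots,S_{n-2})$ and
\[\tau_i\bS=(S_0,\dots,S_{i-2},S_i[-1],\Phi_{S_i}(S_{i-1}),S_{i+1},\dots,S_{n-1}),
\qquad 1\leq i\leq n-1,\]
define an action of $B_n$ on spherical collections which commutes with
autoequivalences. For $0\leq i\leq n-1$ and $\beta\in A_n$ one has
\[\alpha_i\bS=\Phi_{S_i}(\bS),\qquad \iota(\gamma)\bS=c(\bS)(\bS),\qquad
\Phi(\iota(\beta)\bS)=\beta\,\Phi(\bS).\]
\end{lemma}

\begin{proof}
Define $\tau_0$ by the same formula, reading indices cyclically. By
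(\ref{twist}) these operations commute with autoequivalences, and both
$\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ replace the first three terms by
$S_2[-2]$, $\Phi_{S_2}(S_1)[-1]$ and $\Phi_{S_2}\Phi_{S_1}(S_0)$. The remaining
relations are clear, as is the last formula of the statement. Moving $S_{n-1}$
to the front one step at a time gives
\[(\tau_1\cdots\tau_{n-1})\bS=\Phi_{S_{n-1}}(r\bS).\]
This yields the formula for $\alpha_i$, and iterating it $n$ times yields the
one for $\iota(\gamma)$.
\end{proof}

\section{Block collections and t-structures on $\Dw$}

\subsection{Block collections and mutations}
A \emph{block} in $\D$ is a finite nonempty set of exceptional objects with no
morphisms of any degree between distinct members. By a \emph{block collection}
we always mean a sequence of $n$ blocks $\E=(E_0,\dots,E_{n-1})$ which generates
$\D$ and has $\Hom^\bullet(E_i,E_j)=0$ for $i>j$. It is \emph{simple} if, after
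a common shift, all its members are sheaves. Thus $(\ddagger)$ says that a
simple collection exists.

Mutations through a block $E$ are defined by the triangles
\[\Lm_EY\to\bigoplus_{X\in E}\Hom^\bullet(X,Y)\otimes X\to Y,\qquad
Y\to\bigoplus_{X\in E}\Hom^\bullet(Y,X)^*\otimes X\to\Rm_EY.\]
We use the following standard facts \cite{Bo,BK}. The operations $\Lm_E$ and
$\Rm_E$ are inverse equivalences between ${}^\perp E$ and $E^\perp$. The group
$A_n$ acts on block collections, $\sigma_i$ replacing $(E_{i-1},E_i)$ by
$(\Lm_{E_{i-1}}E_i,E_{i-1})$. Since the Serre functor of $\D$ is
$-\otimes\omega_Z[n-1]$, one has
\begin{equation}\label{serre}
\Lm_{E_0}\cdots\Lm_{E_{n-2}}X=X\otimes\omega_Z\quad\text{for }X\in E_{n-1}.
\end{equation}
Extend $\E$ to a helix $(E_j)_{j\in\Z}$ by setting $E_{j-n}=E_j\otimes\omega_Z$.
By (\ref{serre}) any $n$ consecutive terms form a block collection, and
$\gamma\E=\E\otimes\omega_Z$. Finally, the collection
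$\delta\E=(F_0,\dots,F_{n-1})$ is dual to $\E$. This means that the members
$X^!$ of $F_{n-1-j}[j]$ are indexed by the members $X$ of $E_j$, and that for
any member $Y$ of $\E$ the space $\Hom^\bullet(Y,X^!)$ is $\C$ if $Y=X$ and zero
otherwise.

The proof of the next result is that of Bondal and Polishchuk \cite{BP}; see
also \cite{BS}.

\begin{prop}\label{helix}
Let $\E$ be a block collection of sheaves.
\begin{itemize}
\item[(a)] Every mutation of $\E$ consists of sheaves.
\item[(b)] For each $X\in E_j$ there is an exact sequence
\[0\lra X\otimes\omega_Z\lra U_{n-1}\lra\cdots\lra U_1\lra X\lra0\]
in which $U_p$ is a direct sum of members of $E_{j-p}$.
\item[(c)] $\Hom^k(E_i,E_j)=0$ for all integers $i\leq j$ and $k\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Put $X_0=X$ and $X_p=\Lm_{E_{j-p}}X_{p-1}$ for $1\leq p\leq n-1$. Then
$X_{n-1}=X\otimes\omega_Z$ and $X_{p-1}=\Rm_{E_{j-p}}X_p$. If $E$ is a block of
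sheaves, the defining triangles show that $\Lm_E$ preserves $\D^{\geq0}$ and
$\Rm_E$ preserves $\D^{\leq0}$. As $X_0$ and $X_{n-1}$ are sheaves, so is every
$X_p$. The new objects produced by $\sigma_i$ and $\sigma_i^{-1}$ are of the
form $X_1$ and $X_{n-2}$ respectively, which proves (a). The triangles
$X_p\to U_p\to X_{p-1}$ defining the $X_p$ are now short exact sequences of
sheaves, and splicing them gives (b).

We prove (c) by induction on $j-i$, the case $i=j$ being clear. Let
$p=\min(j-i,n-1)$ and consider the resolution
$0\to X_p\to U_p\to\cdots\to U_1$ of $X$. If $j-i\leq n-1$ then
$\Hom^\bullet(E_i,X_p)=0$, and otherwise $X_p\in E_{j-n}$ with $j-n\geq i$. By
induction $\Hom^{>0}(E_i,-)$ vanishes on all terms of the resolution, and hence
on $X$.
\end{proof}

Conversely, suppose a block collection satisfies (c), and put
$E=E_0\oplus\cdots\oplus E_{n-1}$. Since $\omega_Z^{-1}$ is ample, Serre
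vanishing shows that $E^\vee\otimes E$ is a sheaf. Its derived fibres
$\End^\bullet(E|_z)$ then vanish in positive degrees, so each $E|_z$ lies in a
single degree, and $E$ is a shifted vector bundle. In particular, under
$(\dagger)$ our simple collections are exactly those of \cite{Br}.

\subsection{The rolled-up helix algebra}
Let $\pi\colon\omega_Z\to Z$ be the projection and $s\colon Z\to\omega_Z$ the
zero section. Fix a simple collection $\E$ with direct sum $E$. By Proposition
\ref{helix}(c), $\pi^*E$ is a tilting object, so that $\Hom^\bullet(\pi^*E,-)$
identifies $\D^b(\Coh\omega_Z)$ with the bounded derived category of finitely
generated right modules over
\[B=\End(\pi^*E)=\bigoplus_{p\geq0}\Hom(E,E\otimes\omega_Z^{-p}),\]
as in \cite[Proposition 4.1]{Br}. Grade $B$ by giving $\Hom(E_i,E_j)$ degree
$j-i$. The degree zero part $R$ is a product of copies of $\C$, one for each
member of $\E$.

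\begin{lemma}\label{koszul}
The algebra $B$ is Koszul.
\end{lemma}

\begin{proof}
The projective module attached to $Y\in E_l$ is $\bigoplus_{i\leq l}\Hom(E_i,Y)$.
The sequence of Proposition \ref{helix}(b) therefore gives a complex of
projectives whose $p$th term is generated in degree $p$. In degree zero it
consists of the simple module attached to $X$. Let $i<j$. For $j-n\leq l\leq j$
the space $\Hom^\bullet(E_i,E_l)$ is concentrated in degree zero, and vanishes
if $l<i$. So the part of the complex of degree $j-i$ is obtained by applying
$\Hom(E_i,-)$ to an exact sequence of acyclic objects, and is exact. Thus each
graded simple module has a linear resolution.
\end{proof}

With $(F_0,\dots,F_{n-1})=\delta\E$, define
\[\bS(\E)=(S_0,\dots,S_{n-1}),\qquad S_j=s_*F_{n-1-j}[j].\]
By duality the members of $\bS(\E)$ correspond to the simple summands of the
$B$-module $R$. They generate $\Dw$ as a triangulated category, because $s_*\D$
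does. Hence they are the simple objects of the heart of a bounded t-structure
on $\Dw$, namely the category of finite-dimensional nilpotent $B$-modules.

The Koszul resolution of the zero section and Serre duality give
\begin{equation}\label{push}
\Hom^\bullet(s_*X,s_*Y)=\Hom^\bullet(X,Y)\oplus\Hom^\bullet(Y,X)^*[-n].
\end{equation}
Applying Proposition \ref{helix}(c) to the simple collection $\delta\E$, we see
that $\bS(\E)$ is a spherical collection and that
\begin{equation}\label{cyclic}
\Hom^k(S_i,S_j)=0\quad\text{unless }0\leq k\leq n\text{ and }k\equiv i-j\pmod n.
\end{equation}

\subsection{T-structures and tilting}
Consider the spherical collections $\Psi(\bS(\E))$, where $\E$ is a simple
collection and $\Psi$ is an autoequivalence of $\Dw$. The members of such a
collection are the simple objects of a finite length heart $\B\subset\Dw$. We
call $\B$ a \emph{quivery subcategory}, and the collection itself an
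\emph{ordered quivery subcategory}.

The direct sums of members of $S_i$ form a torsion class in $\B$. The
\emph{left tilt} $\Lm_{S_i}\B$ is the extension closure of the members of
$S_i[-1]$ and the objects $Y\in\B$ with $\Hom(S_i,Y)=0$. It is the heart of a
bounded t-structure \cite{HRS}.

\begin{prop}\label{tilt}
The action of Lemma \ref{action} preserves the set of ordered quivery
subcategories. If $\bS$ has underlying heart $\B$, then $\tau_i\bS$ has
underlying heart $\Lm_{S_i}\B$. The ordered quivery subcategories with
underlying heart $\B$ are precisely the $r^j\bS$.
\end{prop}

\begin{proof}
If $F,F'$ are blocks with $\Hom^\bullet(F',F)=0$, then (\ref{push}) and the
defining triangles give $s_*\Lm_FF'[1]=\Phi_{s_*F}(s_*F')$. Together with
$\delta\sigma_i=\sigma_{n-i}\delta$ this shows that
$\bS(\sigma_i\E)=\tau_i\bS(\E)$ for $1\leq i\leq n-1$. Hence
\begin{equation}\label{equiv}
\bS(\beta\E)=\iota(\beta)\bS(\E)\quad\text{for }\beta\in A_n.
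\end{equation}
The group $B_n$ is generated by $\iota(A_n)$ and $\Pi$, and an element of $\Pi$
changes any given collection by an autoequivalence. This proves the first
statement.

Let $X\in S_{i-1}$. By (\ref{cyclic}), $\Phi_{S_i}(X)$ is an extension of a sum
of members of $S_i$ by $X$, so it lies in $\B$. Moreover
\[\Hom(S_i,\Phi_{S_i}(X))=\Hom(S_i[n-1],X)=0.\]
So $\Phi_{S_i}(X)$ lies in $\Lm_{S_i}\B$, as do the other members of
$\tau_i\bS$. Nested hearts of bounded t-structures are equal, and the second
statement follows.

For the last we may take $\bS=\bS(\E)$. The members $X,Y$ of $\E$ are vector
bundles up to a common shift, so $\Hom(\pi^*X,\pi^*Y)\neq0$. Since $B$ is
generated in degree one, the $\operatorname{Ext}^1$-quiver of $\B$ is connected.
By (\ref{cyclic}) it determines the index of the block containing each simple
object, up to adding a constant modulo $n$.
\end{proof}

When $(\dagger)$ holds this is the action of \cite[Theorem 4.11]{Br}.

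\section{Koszul algebras and products of twists}

Fix a simple collection $\E$, write $\bS(\E)=(S_0,\dots,S_{n-1})$, and put
\[\Lambda=\End^\bullet(S_0\oplus\cdots\oplus S_{n-1})=\bigoplus_{k=0}^n\Lambda^k.\]
Then $\Lambda^0=R$. We call the primitive idempotents of $R$ \emph{vertices},
and for $i\in\Z_n$ we write $e_i$ for the identity of the block $S_i$. We need
three properties of $\Lambda$.
\begin{itemize}
\item[(i)] $\Lambda$ and its opposite algebra are Koszul. This follows from
Lemma \ref{koszul} by Koszul duality \cite[Section 2]{BGS}.
\item[(ii)] $e_i\Lambda^k=e_i\Lambda^ke_{i+k}$, and $\Lambda^n\cong R$ as an
$R$-bimodule. This follows from (\ref{cyclic}) and the fact that the $S_i$ are
spherical blocks.
\item[(iii)] There is a graded symmetric trace $t\colon\Lambda\to\C$, supported
on $\Lambda^n$, for which the pairing $t(xy)$ is perfect. This is Serre duality.
\end{itemize}
Since $\Lambda$ is generated in degree one, $e_i\Lambda^k\neq0$ for
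$0\leq k\leq n$.

\subsection{Tensors killed by multiplication}
We regard $M\otimes_RN$ as the subspace $\bigoplus_vMv\otimes vN$ of
$M\otimes_\C N$, the sum being over vertices. An element of an $R$-bimodule $M$
is \emph{uniform} if it lies in $uMv$ for some vertices $u,v$. For integers
$1\leq a_0,\dots,a_m\leq n$, let
\[K(a_0,\dots,a_m)\subset\Lambda^{a_0}\otimes_R\cdots\otimes_R\Lambda^{a_m}\]
be the intersection of the kernels of the $m$ maps which multiply two adjacent
factors. It is an $R$-bimodule, so is spanned by uniform elements.

\begin{lemma}\label{ribbon}
For every nonzero linear functional $\phi$ on $\Lambda^{a_0}$, contraction of
the first factor with $\phi$ is nonzero on $K(a_0,\dots,a_m)$.
\end{lemma}

\begin{proof}
Say that a graded right $\Lambda$-module $N$ is $d$-linear if
$\Tor_p^\Lambda(N,R)$ is concentrated in degree $p+d$ for all $p$. Such a module
is generated in degree $d$. Its truncation $N^{\geq d+1}$ is $(d+1)$-linear.
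Indeed, the quotient $N^d$ is $d$-linear by (i), so in the exact sequence
\[\Tor_{p+1}(N^d,R)\lra\Tor_p(N^{\geq d+1},R)\lra\Tor_p(N,R)\]
the outer terms lie in degrees $p+d+1$ and $p+d$, while the middle term lies in
degrees at least $p+d+1$.

Consider the right $\Lambda$-modules
\[N_m=\bigoplus_{a=1}^nK(a_0,\dots,a_{m-1},a),\]
graded by $a$, with $\Lambda$ acting on the last factor. We claim that they are
$1$-linear. For $N_0=\Lambda^{\geq1}$ this is (i). For $m\geq1$ put
$K'=K(a_0,\dots,a_{m-1})$, which is the part of $N_{m-1}$ of degree $a_{m-1}$.
By definition $N_m$ is the kernel of the multiplication map
\[K'\otimes_R\Lambda\lra N_{m-1}^{\geq a_{m-1}}.\]
By induction and the previous paragraph the target is $a_{m-1}$-linear. So this
map is a projective cover, and its kernel, graded by the degree of the factor
$\Lambda$, is $1$-linear.

Now we prove the lemma by induction on $m$, the case $m=0$ being trivial. For
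$m\geq1$, contraction with $\phi$ is a homomorphism of right $\Lambda$-modules
on $N_m$. Since $\Lambda^{a_{m-1}}\Lambda^n=0$ we have
\[N_m^n=K'\otimes_R\Lambda^n=\bigoplus_vK'v\otimes v\Lambda^n.\]
The contraction is nonzero on some $K'v$ by induction, and hence on $N_m^n$ by
(ii). But $N_m$ is generated in degree one, so
$N_m^n=N_m^{a_m}\Lambda^{n-a_m}$. The contraction is therefore nonzero on
$N_m^{a_m}=K(a_0,\dots,a_m)$.
\end{proof}

Suppose given $i_0\in\Z_n$, signs $\epsilon_1,\dots,\epsilon_k$ with $k\geq1$,
and integers $0\leq a_0,\dots,a_k\leq n$, such that
\begin{equation}\label{degrees}
a_{j-1},a_j\geq1\ \text{ if }\epsilon_j=+1,\qquad
a_{j-1},a_j\leq n-1\ \text{ if }\epsilon_j=-1.
\end{equation}
Put $i_{j+1}=i_j+a_j$ and $V_j=e_{i_j}\Lambda^{a_j}e_{i_{j+1}}$. The trace
identifies the dual space $V_j^*$ with $e_{i_{j+1}}\Lambda^{n-a_j}e_{i_j}$.
Pairing factor by factor makes
\[W=V_0\otimes_R\cdots\otimes_RV_k\quad\text{and}\quad
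W^*=V_k^*\otimes_R\cdots\otimes_RV_0^*\]
dual to each other. Write $\mu_j$ for the map on $W$ which multiplies the
factors $V_{j-1}$ and $V_j$, and $\mu_j'$ for the map on $W^*$ which multiplies
$V_j^*$ and $V_{j-1}^*$.

\begin{prop}\label{pairing}
There exist $z\in W$ and $\xi\in W^*$ with $\langle z,\xi\rangle\neq0$, such
that $\mu_j(z)=0$ whenever $\epsilon_j=+1$ and $\mu'_j(\xi)=0$ whenever
$\epsilon_j=-1$.
\end{prop}

\begin{proof}
Cut the sequence of signs into maximal constant runs. Thus we have
$0=p_0<\cdots<p_m=k$, with $\epsilon_j$ constant for $p_{l-1}<j\leq p_l$, and
consecutive runs have opposite signs. Choose a nonzero uniform element $w_0$,
in $V_0^*$ if the first run is positive and in $V_0$ if it is negative. We
construct nonzero uniform elements $w_1,\dots,w_m$ in turn. Put $p=p_{l-1}$ and
$q=p_l$.

Suppose the $l$th run is positive, so that $w_{l-1}\in V_p^*$. By
(\ref{degrees}) and Lemma \ref{ribbon} there is a uniform element
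\[z_l\in K(a_p,\dots,a_q)\]
whose contraction with $w_{l-1}$ is nonzero. By (ii) it lies in
$V_p\otimes_R\cdots\otimes_RV_q$. Choose uniform elements $y_j\in V_j^*$ for
$p<j<q$ such that contracting $z_l$ with $w_{l-1},y_{p+1},\dots,y_{q-1}$ leaves
a nonzero element $w_l\in V_q$. This is uniform, its left vertex being fixed by
the last functional used and its right vertex by $z_l$.

If the run is negative, then $w_{l-1}\in V_p$, and we do the same for the
opposite algebra with the degrees $n-a_p,\dots,n-a_q$. This gives a uniform
element $\xi_l\in V_q^*\otimes_R\cdots\otimes_RV_p^*$ killed by all adjacent
multiplications, and uniform elements $y_j\in V_j$ for $p<j<q$, such that the
contraction $w_l\in V_q^*$ is nonzero. At the end, choose a uniform element $w'$
of $V_k$ or $V_k^*$ with $\langle w_m,w'\rangle\neq0$.

Consider the elements $w_0$ and $w'$ together with all the $z_l$, $\xi_l$ and
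$y_j$. Each of the spaces $V_j$ and $V_j^*$ occurs as a factor in exactly one of
them. Let $z$ be the tensor product over $\C$ of those involving the $V_j$, and
$\xi$ that of those involving the $V_j^*$. Contracting in order of increasing
$j$ gives
\[\langle z,\xi\rangle=\langle w_m,w'\rangle\neq0.\]
If $\epsilon_j=+1$, the factors $j-1$ and $j$ belong to a single $z_l$. So at
this position $z$ lies in the tensor product over $R$, and it is killed by
multiplication. At the same position $\xi$ is a product of two uniform elements,
and their adjacent vertices agree, since otherwise $\langle z,\xi\rangle$ would
vanish. If $\epsilon_j=-1$ the same holds with $z$ and $\xi$ exchanged. Hence
$z\in W$ and $\xi\in W^*$, and they have the required properties.
\end{proof}

\subsection{Words in the twist functors}
Regard $\Lambda$ as a dg algebra with zero differential. As $B$ is Koszul, the
dg algebra $\mathbf R\!\Hom_B(R,R)$ is formal: the operation $m_k$ of a minimal
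model can be taken to preserve the internal degree, it changes the
cohomological degree by $2-k$, and the two degrees agree on $\Lambda$. By
derived Morita theory \cite{Kel}, $\Dw$ is therefore equivalent to the
triangulated subcategory of the derived category of right dg $\Lambda$-modules
generated by the $v\Lambda$, with $S_i$ corresponding to $e_i\Lambda$.

The triangles of Section 2.2 now show that $\Phi_{S_i}^{\pm1}$ acts on objects
as $-\otimes_\Lambda C_i^{\pm1}$, for the usual dg bimodules (compare
\cite{KS,RZ})
\begin{align*}
C_i^{+1}&=\Cone\big(\mu\colon\Lambda e_i\otimes_Re_i\Lambda\lra\Lambda\big),\\
C_i^{-1}&=\Cone\big(\Delta\colon\Lambda\lra\Lambda e_i\otimes_Re_i\Lambda[n]\big)[-1].
\end{align*}
Here $\mu$ is multiplication and $\Delta$ is its transpose with respect to
(iii). Explicitly, let $x\in\Lambda$, $y\in e_i\Lambda$ and $y'\in\Lambda e_i$
be homogeneous. Pairing $y$ with the first factor of $\Delta(x)$ and $y'$ with
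the second, we have
\begin{equation}\label{transpose}
\langle\Delta(x),y'\otimes y\rangle=\pm\,t(xy'y),
\end{equation}
with a sign depending only on the degrees. The terms of $C_i^{\pm1}$ are
projective on each side, so the tensor products need not be derived.

\begin{thm}\label{free}
If $S_0,\dots,S_{n-1}$ are the blocks of simple objects of a quivery subcategory
of $\Dw$, then $\Phi_{S_0},\dots,\Phi_{S_{n-1}}$ freely generate a free group.
\end{thm}

\begin{proof}
By (\ref{twist}) we can assume that the collection is $\bS(\E)$. Take a nonempty
reduced word
\[g=\Phi_{S_{i_k}}^{\epsilon_k}\cdots\Phi_{S_{i_1}}^{\epsilon_1}.\]
We must show that $g\neq1$. After inverting and conjugating if necessary we can
assume that $\epsilon_k=+1$. Since $n\geq3$ we can choose $i_0$ different from
$i_1$ and $i_k$. We shall prove that $g(S_{i_0})\not\cong S_{i_0}$.

The object $g(S_{i_0})$ corresponds to the dg module
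\[M=e_{i_0}C_{i_1}^{\epsilon_1}\otimes_\Lambda\cdots\otimes_\Lambda
C_{i_k}^{\epsilon_k}.\]
As a graded module it is the direct sum, over subsets
$J=\{j_1<\dots<j_m\}$ of $\{1,\dots,k\}$, of shifts of
\[M_J=e_{i_0}\Lambda e_{i_{j_1}}\otimes_Re_{i_{j_1}}\Lambda e_{i_{j_2}}
\otimes_R\cdots\otimes_Re_{i_{j_m}}\Lambda.\]
The components of the differential either remove from $J$ an index with
$\epsilon_j=+1$, by applying $\mu$, or add to $J$ an index with
$\epsilon_j=-1$, by applying $\Delta$. They carry signs depending only on $J$,
$j$ and the degrees of the factors. Let $M_{\rm top}$ be the summand with
$J=\{1,\dots,k\}$. The only components leaving $M_{\rm top}$ are the maps $\mu$
at positive indices, and the only components entering it are the maps $\Delta$
at negative indices.

Put $i_{k+1}=i_k$. For $0\leq j\leq k$ define $a_j$ as follows. If
$i_j\neq i_{j+1}$, let $a_j$ be the representative of $i_{j+1}-i_j$ in
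$\{1,\dots,n-1\}$. If $i_j=i_{j+1}$, in which case $j\geq1$, let $a_j=n$ when
$\epsilon_j=+1$ and $a_j=0$ when $\epsilon_j=-1$. In particular $a_k=n$. Since
the word is reduced, adjacent letters with the same index have the same sign,
and so (\ref{degrees}) holds. The space $W$ is then the summand of
$M_{\rm top}$ on which the factors have degrees $a_0,\dots,a_k$.

Take $z$ and $\xi$ as in Proposition \ref{pairing}, and extend $\xi$ by zero on
the other summands to a functional on $M$. Each component of the differential
leaving $M_{\rm top}$ kills $z$, so $z$ is a cycle. By (\ref{transpose}), the
equation $\mu_j'(\xi)=0$ says that $\xi$ vanishes on the image of the component
$\Delta$ at the index $j$, so $\xi$ vanishes on boundaries. The signs play no
part here, because $z$ and $\xi$ are homogeneous in each factor. Since
$\langle z,\xi\rangle\neq0$, the class of $z$ in $H^\bullet(M)$ is nonzero.

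The last factor of $z$ lies in $e_{i_k}\Lambda^ne_{i_k}$. So this class lies in
$H^\bullet(M)e_{i_k}$ and is annihilated by $\Lambda^{>0}$. On the other hand,
by (iii) the elements of $e_{i_0}\Lambda$ annihilated by $\Lambda^{>0}$ are those
of degree $n$, and $e_{i_0}\Lambda^ne_{i_k}=0$ because $i_0\neq i_k$. Thus
$H^\bullet(M)$ and $e_{i_0}\Lambda$ are not isomorphic as $\Lambda$-modules.
\end{proof}

\section{The tilting graph}

\subsection{Freeness of the action}
We can now prove the main result.

\begin{thm}\label{main}
Suppose $Z$ satisfies $(\ddagger)$. Then $B_n$ acts freely on the set of ordered
quivery subcategories of $\Dw$, the generator $\tau_i$ acting by tilting at the
$i$th block of simple objects. The action remains free modulo shifts.
\end{thm}

\begin{proof}
The action was constructed in Proposition \ref{tilt}. Let $\bS$ be an ordered
quivery subcategory, let $\Gamma$ be the group freely generated by its twists,
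and put $c=c(\bS)$. Shifts do not change twists, so it is enough to show that
$\Phi(\tau\bS)=\Phi(\bS)$ implies $\tau=1$.

Suppose first that $\tau\in\Pi$, and write it as a reduced word
$\alpha_{i_1}^{\epsilon_1}\cdots\alpha_{i_k}^{\epsilon_k}$. Since the action
commutes with autoequivalences, Lemma \ref{action} gives
\[\tau\bS=w(\bS),\qquad
w=\Phi_{S_{i_k}}^{\epsilon_k}\cdots\Phi_{S_{i_1}}^{\epsilon_1}\in\Gamma.\]
The equality $\Phi(\tau\bS)=\Phi(\bS)$ says that $w$ is central in $\Gamma$. By
Theorem \ref{free} the word is empty, and $\tau=1$.

In general, use (\ref{quot}) to write $\tau=\alpha\,\iota(\beta)$ with
$\alpha\in\Pi$ and $\beta\in A_n$. The tuple
$\Phi(\iota(\beta)\bS)=\beta\,\Phi(\bS)$ is a basis of $\Gamma$ with product $c$.
So for some $w\in\Gamma$,
\begin{equation}\label{conj}
\tau\bS=w(\iota(\beta)\bS),\qquad c(\tau\bS)=wcw^{-1}.
\end{equation}
Our assumption gives $c(\tau\bS)=c$, so $w$ commutes with $c$. As $c$ belongs to
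a free basis of $\Gamma$, it follows that $w=c^l$ for some $l\in\Z$. By Lemma
\ref{action} again,
\begin{equation}\label{reduce}
\tau\bS=\iota(\gamma^l\beta)\bS.
\end{equation}
Hence $\gamma^l\beta$ fixes the basis $\Phi(\bS)$, and is trivial by Theorem
\ref{artin}. Thus $\tau=\alpha\,\iota(\gamma)^{-l}$ lies in $\Pi$, and we are in
the first case.
\end{proof}

The \emph{tilting graph} has the quivery subcategories of $\Dw$ as its vertices,
with an edge from $\B$ to $\Lm_{S_i}\B$ for each block $S_i$ of simple objects
of $\B$. Under $(\dagger)$ it is the graph $\mathfrak{Str}_\omega(Z)$ of
\cite{Br}.

\begin{cor}
Each connected component of the tilting graph is the Cayley graph of
$\tilde A_{n-1}$ with respect to $\tau_0,\dots,\tau_{n-1}$. The group $A_n$ acts
freely on the set of simple collections on $Z$.
\end{cor}

\begin{proof}
Fix an ordered quivery subcategory $\bS$. By Theorem \ref{main} and Proposition
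\ref{tilt}, sending $g$ to the heart underlying $g\bS$ identifies
$\langle r\rangle\backslash B_n=\tilde A_{n-1}$ with the vertices of a
component, and the edges join $g$ to the elements $\tau_ig$. If $\beta\E=\E$
then $\beta$ fixes $\Phi(\bS(\E))$ by (\ref{equiv}), so $\beta=1$ by Theorems
\ref{free} and \ref{artin}.
\end{proof}

The same argument determines which points of an orbit come from collections
on $Z$.

\begin{prop}\label{orbits}
Suppose $\E$ and $\E'$ are simple collections and $\bS(\E')=\tau\bS(\E)$ with
$\tau\in B_n$. Then $\tau=\iota(\beta)$ and $\E'=\beta\E$ for some
$\beta\in A_n$.
\end{prop}

\begin{proof}
Put $\bS=\bS(\E)$. The twists of $\bS$ and of $\tau\bS$ generate the same free
group $\Gamma$. Since $\gamma\E=\E\otimes\omega_Z$, equation (\ref{equiv}) and
Lemma \ref{action} give $\bS\otimes\pi^*\omega_Z=c(\bS)(\bS)$. So conjugation by
$-\otimes\pi^*\omega_Z$ acts on $\Gamma$ as conjugation by $c(\bS)$. The same
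applies to $\E'$, and $\Gamma$ has trivial centre, so $c(\tau\bS)=c(\bS)$. This
is all that was needed to pass from (\ref{conj}) to (\ref{reduce}). Thus
$\tau\bS=\iota(\beta)\bS=\bS(\beta\E)$ for some $\beta\in A_n$, and
$\tau=\iota(\beta)$ by Theorem \ref{main}. Applying $\pi_*$ gives
$\delta\E'=\delta\beta\E$, and so $\E'=\beta\E$.
\end{proof}

\subsection{Examples}
We finish by checking the claims made in the introduction about $(\ddagger)$.

\begin{example}
Let $Z$ be the Grassmannian of $k$-planes in $\C^m$, with tautological bundle
$U$. Kapranov's full strong exceptional collection \cite{Ka} consists of the
Schur functors $\Sigma^\lambda U^\vee$, for the Young diagrams $\lambda$ in a
$k\times(m-k)$ rectangle. There are nonzero maps
$\Sigma^\lambda U^\vee\to\Sigma^\mu U^\vee$ only when $\lambda\subset\mu$.
Grouping the diagrams by size gives $\dim Z+1$ blocks.

On a quadric of dimension $d$, Kapranov's collection consists of $d$ line
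bundles and either one spinor bundle or two adjacent orthogonal ones. This
gives $d+1$ blocks.

Karpov and Nogin \cite{KN} constructed full three-block collections of sheaves
on all del Pezzo surfaces other than the blow-ups of $\PP^2$ in one or two
points.
\end{example}

\begin{example}
Suppose $Z$ and $Z'$ have full collections of sheaves $(E_i)$ and $(E'_j)$ with
$\dim Z+1$ and $\dim Z'+1$ blocks. Here we allow $\PP^1$ as a factor. By the
K\"unneth formula, the blocks $\bigoplus_{i+j=k}E_i\boxtimes E'_j$ form a simple
collection on $Z\times Z'$.
\end{example}

\begin{example}\label{quadric}
On $Z=\PP^1\times\PP^1$ the previous example gives
\[\E=\big(\OO,\ \OO(1,0)\oplus\OO(0,1),\ \OO(1,1)\big).\]
The involution exchanging the factors preserves each block of $\E$, and
therefore each block of any shifted mutation of $\E$. It does not preserve
$\OO(k,0)$ for $k\neq0$. So no two of the collections $\E\otimes\OO(k,0)$,
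$k\in\Z$, are related by mutations and shifts. By Proposition \ref{orbits}, the
free action of $B_3$ has infinitely many orbits, even modulo shifts.
\end{example}

\end{document}
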